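# The sharp threshold for Brownian approximation of stable-driven SDEs in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare a dissipative SDE in $\mathbb R^d$ driven by rotationally symmetric $\alpha$-stable noise with the same SDE driven by Brownian motion. The coefficients are only Lipschitz, and the noise may be multiplicative. For every such equation, the total variation distance between the invariant laws is comparable to
$$\min\{1,\ (2-\alpha)\sqrt d\,\log(1+d)\},$$
with constants independent of $\alpha$ and $d$. The logarithm comes from a change of temperature. If the Brownian variance is multiplied by $d^{-(2-\alpha)/4}$, the error drops to $O((2-\alpha)\sqrt d)$. Unless $(2-\alpha)\sqrt d\to0$, no Brownian model in the class approximates the stable one as $d\to\infty$. For product potentials we find the exact transition profile.

## 1. Introduction

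### Setting

Consider
$$dX_t=b(X_t)\,dt+\sigma(X_{t-})\,dL_t,\qquad dY_t=b(Y_t)\,dt+\sigma(Y_t)\,dB_t,$$
where $B$ is a standard Brownian motion in $\mathbb R^d$ and $L$ is a Lévy process with $\mathbb E e^{i\xi\cdot L_t}=e^{-t|\xi|^\alpha/2}$.

We write $|\cdot|$ for the Euclidean norm of a vector and the **Hilbert–Schmidt norm** of a matrix. We assume that for some $K\ge1$ and all $x,y$:

**(A1)** $\ |b(x)-b(y)|+|\sigma(x)-\sigma(y)|\le K|x-y|$ and $\|\sigma(x)\|_{\rm op}+\|\sigma(x)^{-1}\|_{\rm op}\le K$.

**(A2)** $\ 2\langle x-y,b(x)-b(y)\rangle+|\sigma(x)-\sigma(y)|^2\le K-K^{-1}|x-y|^2$.

Constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, **depend only on $K$**. We take $\alpha\in[3/2,2)$. For smaller $\alpha$ our total variation upper bounds are trivially true.

Let $\mu_\alpha$ be any invariant law of $X$. For $T\in(0,1]$, let $\pi_T$ be the invariant law of the Brownian equation at temperature $T$, that is, with $\sigma$ replaced by $\sqrt T\sigma$. Put $\pi=\pi_1$.

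The distances $\|\mu-\nu\|_{\rm TV}$, $W_1(\mu,\nu)$ and $\|\mu-\nu\|_{\rm BL}$ are the suprema of $|\mu(h)-\nu(h)|$ over, respectively, $|h|\le1$, $\operatorname{Lip}h\le1$, and both constraints. Thus mutually singular laws have total variation distance $2$.

### Previous results

For constant $\sigma$ and $C^3$ drift, Deng, Schilling and Xu [1] proved
$$W_1(\mu_\alpha,\pi)\le C(2-\alpha)\,d\log(1+d),$$
and suggested that the factor $d\log(1+d)$ is optimal. Deng, Li, Schilling and Xu [2] proved the same bound in total variation. Their assumptions are (A1), (A2), constant $\sigma$, and a bound on $\nabla^2b$.

Jin and Zhang [3] give the bound $Cd(2-\alpha)$ in $W_1$ for multiplicative noise, with three derivatives of the coefficients bounded in operator norm. For additive noise, Liu, Ren and Wu [4] obtain the rate $2-\alpha$ for Hölder drifts, and Wu and Zhao [5] obtain it for measurable drifts. These two papers allow rougher drifts than we do, but their constants depend on $d$ in an unspecified way.

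The best dimension factors known to us are therefore $d\log(1+d)$ in total variation and $d$ in $W_1$. The lower bounds in these papers concern only the Ornstein–Uhlenbeck process and only the dependence on $\alpha$. They leave open how close $\alpha$ must be to $2$ for a $d$-dimensional stable model to be replaceable by a Brownian one.

### New results

Write $\bar t=t\wedge1$ and
$$p=(2-\alpha)\sqrt d,\qquad \Lambda=p\log(1+d),\qquad \Theta=d^{-(2-\alpha)/4}.$$

**Theorem 1 (sharp rate).** Assume (A1) and (A2).

(a) For all $t>0$ and every common starting point $x$,
$$\|{\rm law}\,X_t^x-{\rm law}\,Y_t^x\|_{\rm TV}\le Cp\log(2d/\bar t),\qquad W_1({\rm law}\,X_t^x,{\rm law}\,Y_t^x)\le C\Lambda .$$

(b) The invariant laws satisfy $W_1(\mu_\alpha,\pi)\le C\Lambda$ and
$$c\,(1\wedge\Lambda)\le\|\mu_\alpha-\pi\|_{\rm BL}\le\|\mu_\alpha-\pi\|_{\rm TV}\le C\,(1\wedge\Lambda).$$

The lower bound holds for every equation in the class. When $\Lambda\le1$, it follows that the transport distance with cost $|x-y|^\vartheta$ is $\asymp\Lambda$ for every $\vartheta\in(0,1]$. Indeed, this distance lies between $\frac12\|\cdot\|_{\rm BL}$ and $\|\cdot\|_{\rm TV}+W_1$. For $\vartheta<1$, the dimension factor in [2] was $d^{(\vartheta+3)/2}\log(1+d)$.

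**Theorem 2 (effective temperature).** Under (A1) and (A2),
$$\|\mu_\alpha-\pi_\Theta\|_{\rm TV}\le Cp .$$

**Theorem 3 (two thresholds).** Take any sequence of equations satisfying (A1) and (A2) with the same $K$, with $d\to\infty$ and $\alpha$ varying arbitrarily.

(a) If $\Lambda\to\infty$, then $\|\mu_\alpha-\pi\|_{\rm BL}\to2$.

(b) Let $\nu$ be any sequence of laws on $\mathbb R^d$ such that, for a fixed $V<\infty$, $\operatorname{Var}_\nu f\le V$ for all 1-Lipschitz $f$. If $\liminf p>0$, then $\liminf\|\mu_\alpha-\nu\|_{\rm BL}>0$. If $p\to\infty$, then $\|\mu_\alpha-\nu\|_{\rm BL}\to2$.

By Lemma 5 below, part (b) applies to the invariant laws of all Brownian SDEs satisfying (A1) and (A2) with a fixed constant, whatever their coefficients. So, as $d\to\infty$:

- the uncorrected Brownian approximation is valid if and only if $(2-\alpha)\sqrt d\log d\to0$;
- some Brownian approximation in this class is valid if and only if $(2-\alpha)\sqrt d\to0$.

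**Corollary 4 (exact profile).** Let $\sigma=I$ and $b_i(x)=-\frac12v'(x_i)$, where $v\in C^2(\mathbb R)$ is fixed and $0<\inf v''\le\sup v''<\infty$. Let $\varsigma^2$ be the variance of $v$ under the density proportional to $e^{-v}$. If $d\to\infty$ and $\Lambda\to\lambda\in[0,\infty]$, then
$$\tfrac12\|\mu_\alpha-\pi\|_{\rm TV}\to\operatorname{erf}\Big(\frac{\lambda\varsigma}{8\sqrt2}\Big).$$
For the Ornstein–Uhlenbeck process the limit is $\operatorname{erf}(\lambda/16)$.

### Method

Write $L$ as a Brownian motion run with a random clock. A jump of the clock of size $r\le 1$ changes the radius by about $r\sqrt d$, while the Brownian radius fluctuates on scale $1$. Jumps below $d^{-1/2}$ therefore act like Brownian time, and they accumulate at speed about $\Theta$. Larger jumps are visible, and they occur at a rate of order $p\Theta$.

As in [1, 2], we compare generators by Duhamel's formula. We keep the Gaussian averaging within each jump, and combine it with a dimension-free Hilbert–Schmidt Hessian bound for Lipschitz coefficients. Such bounds are known for the Ornstein–Uhlenbeck semigroup; see, for example, [6].

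The coupling in Lemma 5 adapts Lindvall–Rogers [7] and Eberle [8]. Integration by parts conditionally on the clock follows Zhang [9]. Balancing it against a short-time approximation error is in the spirit of Debussche–Fournier [10].

## 2. Preliminaries

By (A2), $\langle x,b(x)\rangle<0$ for large $|x|$. So $b$ has a zero by Brouwer's theorem, and after a translation we assume $b(0)=0$.

Let $P_t$ be the semigroup of $X$ and $Q_t^T$ the Brownian semigroup at temperature $T$. Put $a=\sigma\sigma^\top$. Let $\mathcal S$ be the class of smooth functions whose derivatives of every order $\ge1$ are bounded.

### Generators

Put $\delta=1-\alpha/2\in(0,1/4]$. We may take $L_t=W_{S_t}$, where $W$ is a Brownian motion and $S$ is an independent subordinator with Laplace exponent $z\mapsto2^{-\delta}z^{1-\delta}$. Its Lévy measure $\Pi$ has tail
$$m(r):=\Pi((r,\infty))=\kappa\delta\, r^{\delta-1},\qquad \kappa=\frac{2^{-\delta}}{\Gamma(1+\delta)}=1+O(\delta).$$
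For $\vartheta<1-\delta$,
$$\mathbb ES_t^\vartheta=(2^{-\delta}t)^{\vartheta/(1-\delta)}\,\frac{\Gamma(1-\vartheta/(1-\delta))}{\Gamma(1-\vartheta)}.$$
In particular, $\mathbb ES_t^{\pm1/2}\le Ct^{\pm1/\alpha}$.

With $G$ a standard Gaussian vector, define
$$H_rf(x)=\mathbb Ef(x+\sqrt r\sigma(x)G),\qquad D_rf(x)=\partial_rH_rf(x)=\tfrac12\mathbb E\operatorname{tr}\big[a(x)\nabla^2f(x+\sqrt r\sigma(x)G)\big].$$
We also have $D_rf(x)=\frac1{2\sqrt r}\mathbb E[\sigma(x)G\cdot\nabla f(x+\sqrt r\sigma(x)G)]$. Hence
$$|D_rf|\le C\sqrt d\,\min\{\|\nabla^2f\|_\infty,\ r^{-1/2}\|\nabla f\|_\infty\}.\tag{1}$$
The generators of $P_t$ and $Q^T_t$ are
$$\mathcal Af=b\cdot\nabla f+\int_0^\infty(H_rf-f)\,\Pi(dr)=b\cdot\nabla f+\int_0^\infty D_rf\;m(r)\,dr,$$
$$\mathcal L_Tf=b\cdot\nabla f+TD_0f .$$

### The radius

Let $\rho(x)=(d+|x|^2)^{1/2}$ and $\omega=\rho/\sqrt d\ge1$. Then $|\nabla\rho|\le1$ and $|b|\le K\sqrt d\,\omega$.

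The matrix $\nabla^2\rho=\rho^{-1}(I-xx^\top/\rho^2)$ is positive definite. It satisfies $\|\nabla^2\rho\|_{\rm op}\le1/\rho$ and $|\nabla^2\rho|\le1$, it is $6d^{-1/2}$-Lipschitz, and its trace is at least $d^2/\rho^3$. It follows that
$$c\sqrt d\,\omega^{-3}\le D_0\rho\le C\sqrt d,\qquad |D_r\rho-D_0\rho|\le C\sqrt{dr},\qquad \operatorname{Lip}(D_0\rho)+\operatorname{Lip}(\mathcal L_T\rho)\le C.\tag{2}$$

By (1) and (A2), both $\mathcal A\omega$ and $\mathcal L_T\omega$ are at most $C-c\omega$. Also $\mathcal L_T\omega^2\le C-c\omega^2$. So invariant laws exist by the Krylov–Bogolyubov theorem, and
$$P_t\omega\le e^{-ct}\omega+C,\qquad Q_t^T\omega^2\le C\omega^2,\qquad \mu_\alpha(\omega)+\pi_T(\omega)\le C.\tag{3}$$
For the last bound, apply invariance to $\omega\wedge R$, then let $t\to\infty$ and $R\to\infty$.

For $t\le1$, the function $f(y)=(d\,t+|y-x|^2)^{1/2}$ satisfies $\mathcal Af\le C\sqrt d\,(t^{-1/2}+\omega)$ by (1). Therefore
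$$\mathbb E|X_v^x-x|\le C\sqrt{d\,t}\;\omega(x)\qquad(0\le v\le t\le1).\tag{4}$$

### Smoothing the coefficients

Mollify $b$ and $\sigma$, and subtract a constant to keep $b(0)=0$. For a narrow enough mollifier, the new coefficients satisfy (A1) and (A2) with $2K$; for (A2) use Jensen's inequality. Their entries lie in $\mathcal S$. They converge uniformly, so the solutions converge in probability [11, §V.4].

Whenever we differentiate a semigroup or the coefficients, we work with these smooth coefficients. Then $Q_t^T$ preserves $\mathcal S$. It also preserves the class of smooth functions with polynomially bounded derivatives.

The resulting finite-time inequalities for bounded continuous test functions pass to the limit. We integrate against $\mu_\alpha$ only after taking that limit. The measures $\pi_T$ converge weakly under this approximation, by (3) and the uniform contraction in Lemma 5(a).

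## 3. Dimension-free estimates for the diffusion

In this section $T\in[1/2,1]$, $Q_t=Q_t^T$, and $Y$ is the diffusion at temperature $T$.

**Lemma 5.**

(a) $\operatorname{Lip}(Q_tf)\le Ce^{-ct}\operatorname{Lip}f$. Consequently $\pi_T$ is unique, and for Lipschitz $f$ we have $Q_tf\to\pi_T(f)$ and $\operatorname{Var}_{\pi_T}f\le C(\operatorname{Lip}f)^2$.

(b) For $s\in(0,1]$ and smooth $f$ with polynomially bounded derivatives,
$$|\nabla Q_sf|^2\le CQ_s|\nabla f|^2,\qquad |\nabla Q_sf|^2\le Cs^{-1}Q_sf^2,\tag{5}$$
$$|\nabla^2Q_sf|^2\le Cs^{-1}Q_s|\nabla f|^2,\qquad |\nabla^2Q_sf|^2\le Cs^{-2}Q_sf^2 .\tag{6}$$

*Proof.* (a) Absorb $\sqrt T$ into $\sigma$. Couple two solutions $Y,Y'$ until they meet, as follows. Let $Z=Y-Y'$, and let $e$ be the unit vector in the direction $\sigma(Y')^{-1}Z$. Drive $Y'$ by $(I-ee^\top)\,dB+e\,d\beta$, where $\beta$ is an independent scalar Brownian motion. The noise in $Z$ is then
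$$(\sigma(Y)-\sigma(Y'))\,dB+\sigma(Y')e\,(e^\top dB-d\beta).$$
The vector $\sigma(Y')e$ is parallel to $Z$ and has length at least $c$. So $|Z|$ has quadratic variation rate at least $c$, and drift at most
$$\frac{2\langle Z,b(Y)-b(Y')\rangle+|\sigma(Y)-\sigma(Y')|^2}{2|Z|}.$$
This is always at most $C|Z|$, and it is at most $-c|Z|$ when $|Z|\ge R_0=R_0(K)$.

Let $\psi(r)=\int_0^re^{-A(v\wedge R_0)^2}dv$ with $A=A(K)$ large. By Itô's formula, $\psi(|Z|)$ has drift at most $-c\,\psi(|Z|)$. Since $\psi(r)\asymp r$, the contraction follows. The variance bound follows by letting $t\to\infty$ in
$$Q_tf^2-(Q_tf)^2=\int_0^tQ_{t-s}|\sigma^\top\nabla Q_sf|^2\,ds,$$
first for bounded smooth $f$.

(b) For a unit vector $e$, Gronwall's inequality and (A1) give $\mathbb E|\nabla_eY_v^x|^2\le C$ for $v\le1$. The chain rule then gives the first bound in (5). The second follows from the Bismut–Elworthy–Li formula [12],
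$$\nabla_eQ_sf(x)=\frac1{s\sqrt T}\,\mathbb E\Big[f(Y_s)\int_0^s\langle\sigma(Y_v)^{-1}\nabla_eY_v,dB_v\rangle\Big].$$
Summing over components, the bound $|\nabla Q_sF|^2\le Cs^{-1}Q_s|F|^2$ holds for vector fields $F$ with the same constant.

Put $u_v=Q_vf$. Differentiating the backward equation gives
$$\nabla u_v=Q_v\nabla f+\int_0^vQ_{v-w}F_w\,dw,\qquad e\cdot F_w:=\nabla_eb\cdot\nabla u_w+\tfrac T2\operatorname{tr}[\nabla_ea\,\nabla^2u_w].\tag{7}$$
By (A1), $|F_w|\le C(|\nabla u_w|+|\nabla^2u_w|)$.

Fix $x$ and $s$. Set $A^2=Q_s|\nabla f|^2(x)$ and $N(v)^2=Q_{s-v}|\nabla^2u_v|^2(x)$; the function $N$ is bounded on $[0,s]$. Differentiate (7), apply the vector bound, and use Minkowski's inequality in $L^2(Q_{s-v}(x,\cdot))$. This gives
$$N(v)\le CAv^{-1/2}+C\int_0^v(v-w)^{-1/2}(A+N(w))\,dw .$$
Iterating once and applying Gronwall's inequality yields $N(s)\le CAs^{-1/2}$, the first bound in (6). The second follows from it, (5) and $Q_s=Q_{s/2}Q_{s/2}$. ∎

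The second estimate in the next lemma identifies the scale $r\sim d^{-1/2}$.

**Lemma 6.** Let $f\in\mathcal S$ with $\|\nabla f\|_\infty\le1$, let $s\in(0,1]$, and put $u=Q_sf$. For all $r\ge0$,
$$|D_ru-D_0u|\le Cs^{-1}\min\big\{d^2r^{1/4},\ \sqrt d\,\omega\,(r\sqrt d)^{1/4}\big\}.$$

*Proof.* By (5) and (6), the $\frac12$-Hölder seminorm of $\nabla Q_vg$ is at most $Cv^{-3/4}\|g\|_\infty$ for $v\le1$. Apply this to each component of (7), using $\|F_w\|_\infty\le Cw^{-1/2}$. It shows that $\nabla^2u$ has $\frac12$-Hölder seminorm at most $C\sqrt d\,s^{-3/4}$. Hence $|D_ru-D_0u|\le Cd\,s^{-3/4}(rd)^{1/4}$, which gives the first bound.

For the second bound put $z=r\sqrt d$. By (1) and (6),
$$|D_ru-D_0u|\le C\sqrt d\,s^{-1/2},\tag{8}$$
so we may assume $z\le1$. Let $y=x+\sqrt r\sigma(x)G$, so that $\mathbb E|y-x|\le C\sqrt{dz}$. Since $a$ is $C$-Lipschitz,
$$|D_ru-H_rD_0u|\le Cs^{-1/2}\sqrt{dz}.$$
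Now $TD_0u=\dot u-b\cdot\nabla u$, where $\dot u=\mathcal L_Tu$. We apply $H_r-I$ to each term.

*The term $\dot u$.* We have $\dot u=Q_{s/2}g$, where $g=\mathcal L_TQ_{s/2}f$ satisfies $|g|\le C\sqrt d\,s^{-1/2}\omega$. By (3), (5) and (6),
$$|\nabla\dot u|+|\nabla^2\dot u|\le C\sqrt d\,s^{-3/2}\omega .$$
Therefore $|H_r\dot u-\dot u|\le\int_0^r|D_v\dot u|\,dv\le C\sqrt d\,z\,s^{-3/2}\omega$.

*The term $b\cdot\nabla u$.* For a unit vector $e$ let $w=\nabla_eu$. Then $\mathcal L_Tw=\nabla_e\dot u-e\cdot F_s$, so
$$|Q_{r/T}w-w|\le Cz\,s^{-3/2}\omega.$$
For $v\le2$ we have $\mathbb E|Y_v^x-x|^2\le Cvd\,\omega(x)^2$. Itô's isometry then gives
$$\big\|Y^x_{r/T}-x-\sqrt T\sigma(x)B_{r/T}\big\|_{L^2}\le Cz\,\omega(x).$$
Since $\|\nabla w\|_\infty\le Cs^{-1/2}$, we get $|H_rw-Q_{r/T}w|\le Cz\,s^{-1/2}\omega$. As $e$ was arbitrary, $|H_r\nabla u-\nabla u|\le Cz\,s^{-3/2}\omega$. Consequently
$$|(H_r-I)(b\cdot\nabla u)|\le C\,\mathbb E|y-x|+|b|\,|H_r\nabla u-\nabla u|\le C\sqrt{dz}\,s^{-3/2}\omega^2 .$$

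Altogether $|D_ru-D_0u|\le C\sqrt{dz}\,s^{-3/2}\omega^2$. Take the geometric mean with (8). ∎

## 4. Averaging over the stable process

For a merely bounded $h$, (1) and (6) give $|D_rQ_sh|\le C\sqrt d/s$, which is not integrable at $s=0$. The next lemma weakens this singularity without losing any power of $d$.

**Lemma 7.** For $u\in\mathcal S$, $r\ge0$, $\tau>0$ and $0<\ell\le\bar\tau^{1/\alpha}$,
$$\|P_\tau D_ru\|_\infty\le C\sqrt d\,\big(\ell^{-1}\|\nabla u\|_\infty+\ell\,\|\nabla^2u\|_\infty\big).$$

*Proof.* By (1) we may assume $r\le\ell^2$. By the Markov property it suffices to bound $P_\eta D_ru(x)$, where $\eta=\ell^\alpha\le\bar\tau$.

Let $s_0,\dots,s_{n-1}$ be the increments of $S$ on the uniform partition of $[0,\eta]$, and put $\Sigma=S_\eta$. With independent standard Gaussian vectors $G_0,\dots,G_n$, define $x_0=\varphi_0=x$ and
$$x_{j+1}=x_j+\tfrac\eta nb(x_j)+\sqrt{s_j}\,\sigma(x_j)G_j,\qquad \varphi_{j+1}=\varphi_j+\tfrac\eta nb(\varphi_j),\qquad \tilde x=x_n+\sqrt r\,\sigma(x_n)G_n .$$
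The Euler approximation $x_n$ converges in law to $X_\eta^x$ [11, §V.4], and $D_ru$ is bounded and continuous. Write $\mathbb E'$ for expectation given $S$. We claim that
$$|\mathbb E'D_ru(x_n)|\le C\sqrt d\,\big(\Sigma^{-1/2}\|\nabla u\|_\infty+(\ell+\Sigma^{1/2})\|\nabla^2u\|_\infty\big).\tag{9}$$
This proves the lemma, since $\mathbb E\Sigma^{\pm1/2}\le C\ell^{\pm1}$.

For $\Sigma>1$, (9) follows from (1). Suppose $\Sigma\le1$. The discrete Gronwall inequality gives $\mathbb E'|x_j-\varphi_j|^2\le Cd\,\Sigma$.

For $z\in\mathbb R^d$, shift each $G_j$ with $j<n$ by $\sqrt{s_j}\,\Sigma^{-1}\sigma(\varphi_j)^{-1}z$. Given $S$, these shifts are deterministic. Let $M_j$ and $\tilde M$ be the Jacobians of $x_j$ and $\tilde x$ with respect to $z$ at $z=0$. Then $M_0=0$ and, for a unit vector $e$,
$$M_{j+1}e-M_je=\tfrac\eta n\nabla_{M_je}b(x_j)+\sqrt{s_j}\,\nabla_{M_je}\sigma(x_j)G_j+\tfrac{s_j}\Sigma\,\sigma(x_j)\sigma(\varphi_j)^{-1}e,$$
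$$\tilde Me=M_ne+\sqrt r\,\nabla_{M_ne}\sigma(x_n)G_n.$$
In the recursion, the middle terms are orthogonal martingale differences, and the last terms have total length at most $C$. So
$$\mathbb E'|M_je|^2\le C+C\sum_{i<j}(\tfrac\eta n+s_i)\,\mathbb E'|M_ie|^2,$$
and hence $\mathbb E'|M_je|^2\le C$.

Now sum the recursion over $j$, and sum the squared errors over an orthonormal basis of vectors $e$. Since $\sum_js_j=\Sigma$ and $|\sigma(x_j)\sigma(\varphi_j)^{-1}-I|\le C|x_j-\varphi_j|$, we obtain
$$\mathbb E'|\tilde M-I|^2\le Cd\,(\eta^2+\Sigma+r).$$

Gaussian integration by parts gives $\mathbb E'[\nabla^2u(\tilde x)\tilde M]=\mathbb E'[\nabla u(\tilde x)N^\top]$, where
$$N=\Sigma^{-1}\sum_{j<n}\sqrt{s_j}\,\sigma(\varphi_j)^{-\top}G_j,\qquad \mathbb E'|N|^2\le Cd/\Sigma .$$
Therefore
$$2\,\mathbb E'D_ru(x_n)=\mathbb E'\big[N^\top a(\varphi_n)\nabla u(\tilde x)\big]+\mathbb E'\operatorname{tr}\big[\nabla^2u(\tilde x)\big(a(x_n)-\tilde Ma(\varphi_n)\big)\big].$$
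Finally, $|a(x_n)-\tilde Ma(\varphi_n)|\le C|x_n-\varphi_n|+C|\tilde M-I|$ and $\eta,\sqrt r\le\ell$. This gives (9). ∎

## 5. The upper bounds

Let $h\in C_b^\infty$ be nonconstant, let $T\in[1/2,1]$, and put $u_s=Q_s^Th$. Fix $t$ and $x$, and set $g_s(r)=P_{t-s}D_ru_s(x)$. Itô's formula for $u_{t-v}(X_v)$ gives
$$P_th(x)-Q_t^Th(x)=\int_0^tI_s\,ds,\qquad I_s=\int_0^\infty g_s(r)\,m(r)\,dr-Tg_s(0).$$
For any $r_0\in(0,1]$,
$$I_s=\int_0^{r_0}(g_s(r)-g_s(0))\,m(r)\,dr+(\kappa r_0^\delta-T)\,g_s(0)+\int_{r_0}^\infty g_s(r)\,m(r)\,dr.\tag{10}$$

Suppose $|h|\le1$, and let $\lambda=1\wedge\operatorname{Lip}h$. By Lemma 5,
$$\|\nabla u_s\|_\infty\le C\lambda e^{-cs}\bar s^{-1/2},\qquad\|\nabla^2u_s\|_\infty\le C\lambda e^{-cs}\bar s^{-1}.$$
For $r\le1$, use Lemma 7 with $\ell=\bar s^{1/4}\wedge(\overline{t-s})^{1/\alpha}$. For $r>1$, use (1). This gives
$$|g_s(r)|\le C\lambda\sqrt d\;k(s)\,(1+r)^{-1/2},\qquad k(s):=e^{-cs}\big(\bar s^{-3/4}+\bar s^{-1/2}(\overline{t-s})^{-1/\alpha}\big).\tag{11}$$
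Applying Lemma 6 to $u_s=Q^T_{\bar s/2}u_{s-\bar s/2}$, and using (3), gives
$$|g_s(r)-g_s(0)|\le C\lambda e^{-cs}\bar s^{-3/2}\min\big\{d^2r^{1/4},\ \sqrt d\,\omega(x)(r\sqrt d)^{1/4}\big\}.\tag{12}$$

### Proof of the upper bounds in Theorem 1

Take $T=1$ and $r_0=(\bar s/d)^6$. By (12), the first term in (10) is $O(\delta\sqrt d\,e^{-cs})$. By (11), the other two are $O\big(\delta\sqrt d\,k(s)(1+\log(1/r_0))\big)$. Hence
$$|P_th(x)-Q_t^1h(x)|\le Cp\int_0^tk(s)\log(2d/\bar s)\,ds\le Cp\,\bar t^{\,-(2-\alpha)/(2\alpha)}\log(2d/\bar t).$$
If $(2-\alpha)\log(1/\bar t)\le1$, the power of $\bar t$ is bounded. Otherwise the total variation bound in (a) is trivial.

Now assume $\operatorname{Lip}h\le1$ instead of $|h|\le1$. Then (12) holds with $\lambda=1$. By (1) and Lemma 5, so does (11), with $k(s)$ replaced by $e^{-cs}\bar s^{-1/2}$. The same computation gives $|P_th-Q_t^1h|\le C\Lambda$. This proves (a).

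Integrating these inequalities against $\mu_\alpha$ and letting $t\to\infty$ gives the upper bounds in (b). ∎

### Proof of Theorem 2

The claim is trivial for $p>1$, and $p\le1$ implies $\Theta\ge1/2$. So it suffices to prove the following stronger statement: if $\Theta\ge1/2$ and $h$ is Lipschitz with $|h|\le1$, then
$$|\mu_\alpha(h)-\pi_\Theta(h)|\le Cp\,(1\wedge\operatorname{Lip}h)^{1/2}.\tag{13}$$

We may assume $h\in C_b^\infty$. Take $T=\Theta$, $t\ge1$, and
$$r_0=\bar s^{\,6}/\sqrt d,\qquad r_1=e^{cs}/(\lambda\sqrt d).$$
We bound the pieces of (10) as follows.

- By the second bound in (12), the first term is $O(p\lambda e^{-cs}\omega(x))$.
- Since $r_0^\delta=\Theta\,\bar s^{\,6\delta}$, the second term is $O(p\lambda\,k(s)\log(2/\bar s))$. Here the choice of $\Theta$ cancels $\log d$.
- By (11), the integral over $[r_0,r_1]$ is $O(p\lambda\,k(s)\log(r_1/r_0))$. The ratio $r_1/r_0=e^{cs}\lambda^{-1}\bar s^{-6}$ does not involve $d$.
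- For every $R>r_1$, the integral $\int_{r_1}^Rg_s\,dr=P_{t-s}(H_R-H_{r_1})u_s(x)$ has modulus at most $2$. Since $m$ decreases to $0$, integration by parts gives
$$\Big|\int_{r_1}^\infty g_s\,m\,dr\Big|\le2m(r_1)\le Cp\,\lambda^{3/4}e^{-3cs/4}.$$

Integrating in $s$ yields $|P_th(x)-Q_t^\Theta h(x)|\le Cp\sqrt\lambda\,\omega(x)$. Integrate against $\mu_\alpha$, use (3), and let $t\to\infty$ to get (13). ∎

## 6. Two lower bounds

We first show that every equation in the class detects a temperature change of order $d^{-1/2}$.

**Lemma 8.** Let $T\in[1/2,1)$ and $\theta=(1-T)\sqrt d$.

(a) There is $h$ with $|h|\le1$, $\operatorname{Lip}h\le C/\theta$ and $\pi_T(h)-\pi(h)\ge2-C\theta^{-2}$.

(b) $\|\pi_T-\pi\|_{\rm BL}\ge c\,(1\wedge\theta)$.

*Proof.* Let $U=\mathcal L_1\rho$, which is $C$-Lipschitz by (2). By invariance, $\pi(U)=0$ and $\pi_T(\mathcal L_T\rho)=0$. So by (2), (3) and Jensen's inequality,
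$$\pi_T(U)=(1-T)\,\pi_T(D_0\rho)\ge c_1\theta\tag{14}$$
with $c_1=c_1(K)>0$.

By Lemma 5(a), $U$ has variance at most $C$ under both $\pi$ and $\pi_T$. Let $h$ be $4U/\pi_T(U)-2$, truncated to $[-1,1]$. Chebyshev's inequality gives (a). It also gives (b) for $\theta\ge\theta_0(K)$.

Now let $\theta\le\theta_0$, and write $Q=Q^1$. For $f\in\mathcal S$, invariance of $\pi_T$ gives
$$\tfrac d{ds}\pi_T(Q_sf)=(1-T)\,\pi_T(D_0Q_sf).$$
Put $Q_\infty f=\pi(f)$. By Lemma 5, for all $t\in[0,\infty]$,
$$|\pi_T(f)-\pi_T(Q_tf)|\le C\theta\int_0^\infty\pi_T(|\nabla^2Q_sf|)\,ds\le C\theta\operatorname{Lip}f.\tag{15}$$
Apply (15) to $f=\sqrt{1+U^2}$, with $t=s$ and with $t=\infty$. This shows that $\pi_T(Q_s|U|)\le C$ for all $s$.

Choose a smooth $\chi_R$, constant near $\pm\infty$, with $\chi_R(z)=z$ on $[-R,R]$, $0\le\chi_R'\le1$ and $|\chi_R|\le2R$. Let $f_R=U-\chi_R(U)$. Then $|\nabla f_R|^2\le C\,\mathbf 1_{\{|U|>R\}}\le C|U|/R$. By Lemma 5, iterating (5) when $s>1$,
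$$\pi_T(|\nabla^2Q_sf_R|)\le C\bar s^{-1/2}\min\{e^{-cs},\,e^{Cs}R^{-1/2}\}.$$
The integral of the right side over $s$ tends to $0$ as $R\to\infty$. So for a large $R=R(K)$, (15) gives $|\pi_T(f_R)-\pi(f_R)|\le c_1\theta/2$. By (14),
$$\pi_T(\chi_R(U))-\pi(\chi_R(U))\ge c_1\theta/2.$$
Since $\chi_R(U)$ is bounded by $C$ and is $C$-Lipschitz, (b) follows. ∎

**Lemma 9.** $\|\mu_\alpha-\pi\|_{\rm BL}\ge c_{d,K}\,(2-\alpha)$, where $c_{d,K}>0$ depends only on $d$ and $K$.

*Proof.* Let $\zeta$ have a fixed smooth even density supported in $\{1\le|\zeta|\le2\}$. For $0<\gamma\le(2K)^{-2}$, let $f(x)=\mathbb E\cos(\gamma\,\zeta\cdot x)$. This is a Schwartz function. With $A=\gamma|\sigma(x)^\top\zeta|\in[\gamma/K,2K\gamma]$,
$$(\mathcal L_1-\mathcal A)f(x)=\tfrac12\mathbb E\big[(A^\alpha-A^2)\cos(\gamma\,\zeta\cdot x)\big].$$
Moreover,
$$A^\alpha-A^2=\int_\alpha^2A^v\log(1/A)\,dv\asymp\gamma^\alpha-\gamma^2\ge(2-\alpha)\gamma^2.$$
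By invariance, the bound $\cos z\ge1-|z|$, and (3),
$$\mu_\alpha(\mathcal L_1f)-\pi(\mathcal L_1f)=\mu_\alpha\big((\mathcal L_1-\mathcal A)f\big)\ge(\gamma^\alpha-\gamma^2)(c-C\gamma\sqrt d).$$
Fix $\gamma=\gamma(d,K)$ so that the last factor is at least $c/2$. The supremum and the Lipschitz constant of $\mathcal L_1f$ are bounded in terms of $d$ and $K$, and the lemma follows. ∎

## 7. The stable radius is not concentrated

Put $q=p\Theta=2\delta\,d^{\alpha/4}$ and $T=\Theta\vee\frac12$.

**Proposition 10.** For $t,\xi\in(0,1]$,
$$|\mu_\alpha(e^{i\xi\rho})|\le\mu_\alpha\big(e^{-c\,tq\xi\,\omega^{-3}}\big)+Ct\,\mathcal E,$$
where
$$\mathcal E=\xi^\alpha+q\big[(\xi\sqrt t)^{7/10}+\xi t^{1/4}+d^{-1/12}\big]+(T-\Theta)\sqrt{d\,t}.$$

*Proof.* It suffices to show that for every $x$,
$$|P_te^{i\xi\rho}(x)|\le e^{-c\,tq\xi\,\omega(x)^{-3}}+Ct\,\omega(x)\,\mathcal E.\tag{16}$$

**Step 1: removing the drift.** For $s\le t$, let
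$$u_s=Q_s^T\rho=\rho+w_s,\qquad w_s=\int_0^sQ_v^T\mathcal L_T\rho\,dv.$$
By (2) and (6), $\|\nabla^2w_s\|_\infty\le C\sqrt s$. Take the geometric mean of Lemma 6 and (8), and integrate in $v$. This gives
$$|D_rw_s-D_0w_s|\le C\sqrt d\,s^{1/4}\omega\,(r\sqrt d)^{1/8}.$$

Let $\gamma=D_0\rho(x)$. For a point $y$, put
$$\zeta=\sqrt t+|y-x|/\sqrt d,\qquad \varepsilon(r)=D_ru_s(y)-\gamma.$$
By (2) and the bounds on $w_s$,
$$|\varepsilon(r)|\le C\sqrt d\,\min\{1,\zeta+\sqrt r\},\qquad|\varepsilon(r)-\varepsilon(0)|\le C\sqrt d\,\big(t^{1/4}\omega(y)(r\sqrt d)^{1/8}+\sqrt r\big).\tag{17}$$

Let $\Phi_s=e^{i\xi u_s}$. In $(\mathcal A-\partial_s)\Phi_s$ the drift terms cancel. What remains is $\Psi_s\Phi_s$, where
$$\Psi_s(y)=\int_0^\infty\big(\mathbb Ee^{i\xi J_r}-1\big)\Pi(dr)-i\xi TD_0u_s(y),\qquad J_r=u_s(y+\sqrt r\sigma(y)G)-u_s(y).$$
We compare $\Psi_s$ with the constant
$$\Psi^0=\int_0^\infty(e^{i\xi\gamma r}-1)\,\Pi(dr)-i\xi T\gamma .$$
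By the formula for the Laplace exponent of $S$, and by (2),
$$\operatorname{Re}\Psi^0=-2^{-\delta}\sin(\pi\delta/2)\,(\xi\gamma)^{1-\delta}\le-c\,q\,\xi\,\omega(x)^{-3}.\tag{18}$$

**Step 2: comparing the symbols.** We have $\mathbb EJ_r=\gamma r+\Delta(r)$, where $\Delta(r)=\int_0^r\varepsilon(v)\,dv$. By the Gaussian Poincaré inequality, $\operatorname{Var}J_r\le Cr$. So replacing $J_r$ by its mean costs at most $C\int(\xi^2r\wedge1)\,\Pi(dr)=C\kappa\,\xi^\alpha$. Thus
$$\Psi_s(y)-\Psi^0=\int_0^\infty e^{i\xi\gamma r}\big(e^{i\xi\Delta(r)}-1\big)\Pi(dr)-i\xi T\varepsilon(0)+O(\xi^\alpha).$$
In the variable $z=r\sqrt d$ we have $\Pi(dr)\le Cq\,z^{\delta-2}dz$ and $|\Delta|\le Cz(\zeta+d^{-1/4}\sqrt z)$.

For $z\ge1$, the integrand is at most
$$C\min\{1,\xi|\Delta|\}\le C(\xi\zeta z)^{7/10}+C(d^{-1/4}z^{3/2})^{1/3}.$$
Since $\frac7{10}+\delta\le\frac{19}{20}$, this range contributes at most $Cq\big((\xi\zeta)^{7/10}+d^{-1/12}\big)$.

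For $z\le1$ we have $\gamma r+|\Delta|\le Cz$. By (17), the integrand equals
$$i\xi\Delta+O(\xi^2z|\Delta|)=i\xi r\,\varepsilon(0)+O\big(\xi z^{9/8}\,[\zeta+t^{1/4}\omega(y)+d^{-1/4}]\big).$$
The error term integrates to at most $Cq\,\xi\,[\zeta+t^{1/4}\omega(y)+d^{-1/4}]$. The main term combines with $-i\xi T\varepsilon(0)$ to give
$$i\xi\varepsilon(0)\Big(\int_0^{1/\sqrt d}r\,\Pi(dr)-T\Big)=i\xi\varepsilon(0)\big(\kappa(1-\delta)\Theta-T\big).$$
Its modulus is at most $C\xi\zeta\,\big(q+(T-\Theta)\sqrt d\big)$.

**Step 3: conclusion.** Take $y=X_v^x$ with $v\le t$. By (3) and (4), $\mathbb E\zeta\le C\sqrt t\,\omega(x)$ and $\mathbb E\omega(y)\le C\omega(x)$. Hence
$$\mathbb E|\Psi_{t-v}(X_v^x)-\Psi^0|\le C\omega(x)\,\mathcal E.$$
By Itô's formula, $\phi(v)=\mathbb E\Phi_{t-v}(X_v^x)$ satisfies $|\phi'-\Psi^0\phi|\le C\omega(x)\mathcal E$. Since $|\phi(0)|=1$ and $\phi(t)=P_te^{i\xi\rho}(x)$, (18) gives (16). ∎

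## 8. Completion of the proofs

### Proof of Theorem 3(b)

Passing to subsequences, it suffices to treat two cases.

*Case 1: $p\to\infty$.* If $\Theta\ge1/2$, then $q\ge p/2$ and $T=\Theta$. If $\Theta<1/2$, then $\delta\ge c/\log d$, so $q\ge c\,d^{3/8}/\log d$. In either case
$$q\to\infty\qquad\text{and}\qquad(T-\Theta)\sqrt d\,q^{-3/2}\to0.$$
Fix $M$ and take $t=M/q$. Then $t\,\mathcal E\to0$. By Proposition 10, (3) and Markov's inequality, for every $A\ge1$,
$$\limsup|\mu_\alpha(e^{i\xi\rho})|\le e^{-cM\xi/A^3}+C/A .$$
Let $M\to\infty$ and then $A\to\infty$. We find that $\mu_\alpha(e^{i\xi\rho})\to0$ whenever $0<|\xi|\le1$.

The Fejér kernel $\psi(z)=\int_{-1}^1(1-|v|)e^{ivz}dv$ satisfies $0\le\psi\le1$, $|\psi'|\le1/3$ and $\psi(z)\ge1-z^2/12$. For $R\ge1$, the function
$$h=2\psi\big((\rho-\nu(\rho))/R\big)-1$$
is admissible for $\|\cdot\|_{\rm BL}$. By dominated convergence $\mu_\alpha(h)\to-1$, while $\nu(h)\ge1-V/(6R^2)$. Letting $R\to\infty$ gives $\|\mu_\alpha-\nu\|_{\rm BL}\to2$.

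*Case 2: $p\to p_0\in(0,\infty)$.* Then $\alpha\to2$, $\Theta\to1$ and $q\to p_0$. Fix $M$ and take $t=M\xi$ with $\xi$ small. By (3), $\mu_\alpha(\omega\le C)\ge1/2$. So Proposition 10 gives
$$\limsup|\mu_\alpha(e^{i\xi\rho})|\le1-cMp_0\xi^2+o(\xi^2)\qquad(\xi\to0),$$
where the remainder may depend on $M$ and $p_0$. On the other hand, $|\nu(e^{i\xi\rho})|\ge1-V\xi^2/2$.

Choose $M$ with $cMp_0>V$, and then fix $\xi$ small. The two moduli stay a positive distance apart. The real and imaginary parts of $e^{i\xi\rho}$ are admissible for $\|\cdot\|_{\rm BL}$, so $\liminf\|\mu_\alpha-\nu\|_{\rm BL}>0$. ∎

### Proof of Theorem 3(a)

Along subsequences with $p\to\infty$, apply part (b) with $\nu=\pi$, using Lemma 5(a).

If $p$ is bounded, then $\Theta\to1$ and $\theta=(1-\Theta)\sqrt d\sim\Lambda/4\to\infty$. Take $h$ from Lemma 8(a) with $T=\Theta$; it is eventually 1-Lipschitz. By (13),
$$\mu_\alpha(h)-\pi(h)\ge2-C\theta^{-2}-Cp\,\theta^{-1/2}\to2 .\qquad∎$$

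### Proof of the lower bound in Theorem 1(b)

Suppose no constant $c(K)$ works. Then there is a sequence of equations with the same $K$ along which
$$\|\mu_\alpha-\pi\|_{\rm BL}/(1\wedge\Lambda)\to0.$$
Lemma 9 forces $d\to\infty$. Theorem 3(a) then forces $\Lambda$ to be bounded. Hence $p=o(1\wedge\Lambda)$ and $(1-\Theta)\sqrt d\sim\Lambda/4$. By Lemma 8(b) and Theorem 2,
$$\|\mu_\alpha-\pi\|_{\rm BL}\ge\|\pi_\Theta-\pi\|_{\rm BL}-Cp\ge(c-o(1))(1\wedge\Lambda).$$
This is a contradiction. ∎

### Proof of Corollary 4

The case $\lambda=\infty$ is Theorem 3(a). If $\lambda<\infty$, then $p\to0$, so Theorem 2 lets us replace $\mu_\alpha$ by $\pi_\Theta$.

Here $\pi_T$ has density proportional to $\exp(-\sum_iv(x_i)/T)$. Therefore
$$\frac{d\pi_\Theta}{d\pi}=\frac{e^{-\tau Z_d}}{\pi(e^{-\tau Z_d})},\qquad Z_d=\frac1{\sqrt d}\sum_{i=1}^d\big(v(x_i)-\pi(v(x_1))\big),\qquad\tau=(\Theta^{-1}-1)\sqrt d\to\frac\lambda4 .$$
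Under $\pi$ the summands are i.i.d., with a moment generating function that is finite near $0$. So $Z_d$ converges to $N(0,\varsigma^2)$ in law, and its moment generating function converges as well. With $k=\lambda\varsigma/4$ and $N$ standard normal,
$$\|\pi_\Theta-\pi\|_{\rm TV}\to\mathbb E\big|e^{kN-k^2/2}-1\big|=2\operatorname{erf}\Big(\frac k{2\sqrt2}\Big).$$
For quadratic $v$ we have $\varsigma^2=1/2$, which gives $\operatorname{erf}(\lambda/16)$. ∎
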